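\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\sgn}{sgn}

\title[Collapsing the core of a metric graph]{Collapsing the compact core of a metric graph: optimal large time estimates for local and nonlocal diffusion without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the heat equation, and the nonlocal diffusion equation with a non-increasing integrable kernel, on a finite metric graph with some infinite edges. Ignat, Rossi and San Antol\'in proved that for large times the bounded part of the graph can be replaced by one vertex. Their result needs a kernel with finite second moment and gives no rate. We prove it with no condition on the tail of the kernel, and in operator norm: the semigroups on the graph and on the associated star graph differ by at most $Ct^{-1/2}$ in $L^1$. When there are finite edges, this order is attained for the heat equation and for exactly those kernels whose second moment is finite. We deduce a necessary and sufficient condition for the asymptotic profile to be Gaussian, convergence in $L^p$ for data in $L^1\cap L^p$ in the whole range $1\le p\le\infty$, error bounds of Berry--Esseen type, and the profile for kernels with regularly varying tails.
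\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to measure how fast a diffusion on a metric graph forgets the bounded part of the graph. Let $\Gamma=\Gamma_f\cup\Gamma_\infty$ be a connected metric graph with finitely many edges. The core $\Gamma_f$ consists of the vertices and the finite edges, and $\Gamma_\infty$ consists of $N\ge1$ half lines. Shrinking $\Gamma_f$ to a point gives a star graph $\Sigma$. On both graphs we consider the heat equation with Kirchhoff conditions,
\begin{equation}\label{heat}
u_t=\Delta_\Gamma u,\qquad u(0)=u_0,
\end{equation}
and the nonlocal equation
\begin{equation}\label{nonlocal}
u_t(t,x)=\int_\Gamma J(d(x,y))\big(u(t,y)-u(t,x)\big)\,dy,\qquad u(0)=u_0,
\end{equation}
where $d$ is the path distance. The only standing assumption on the kernel is
\begin{equation}\label{J}
J\ge0\ \text{ is even and non-increasing on }(0,\infty),\qquad \int_\rr J=1 .
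\end{equation}
The value of the integral just fixes the unit of time.

These problems were studied by Ignat, Rossi and San Antol\'in \cite{IRS}, who assume in addition that $A:=\frac12\int_\rr z^2J(z)\,dz$ is finite. Let $M=\int_\Gamma u_0$, let $|x|=d(x,\Gamma_f)$, and set
\[
U_M(t,x)=\frac{2M}{N\sqrt t}\,G\Big(\frac{|x|}{\sqrt t}\Big),\qquad G(s)=\frac1{\sqrt{4\pi}}e^{-s^2/4}.
\]
Theorems 1.1 and 1.3 of \cite{IRS} give
\begin{equation}\label{old}
t^{\frac12(1-\frac1q)}\|u(t)-U_M(At)\|_{L^q(\Gamma)}\to0\qquad\text{as }t\to\infty.
\end{equation}
For \eqref{heat} this holds with $A=1$, $u_0\in L^1$ and every $q$. For \eqref{nonlocal} it holds when $u_0\in L^1\cap L^p$ and $1\le q<p<\infty$. The proofs use scaling and compactness, so they give no rate and depend on the existence of a scaling limit.

The limit \eqref{old} combines two facts: the core becomes invisible, and the solutions on $\Sigma$ become Gaussian. We show that the first one holds for every kernel, including those with no moment of any positive order and those with no scaling limit.

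\begin{theorem}\label{intro1}
Let $u$ solve \eqref{heat}, or \eqref{nonlocal} with any kernel satisfying \eqref{J}. Let $w$ solve the same equation on $\Sigma$, with the initial mass of the core moved next to the vertex. Then
\[
\|u(t)-w(t)\|_{L^1(\Gamma)}\le Ct^{-1/2}\|u_0\|_{L^1(\Gamma)},\qquad t\ge1,
\]
with $C$ independent of $u_0$. If $\Gamma$ has a finite edge, the order $t^{-1/2}$ is exact for \eqref{heat} and for every kernel with $A<\infty$, whenever $M\neq0$. If $A=\infty$, then $Ct^{-1/2}$ can be replaced by $o(t^{-1/2})$.
\end{theorem}

The second fact does depend on the kernel, and we determine when it holds.

\begin{theorem}\label{intro2}
The solutions of \eqref{nonlocal} have a Gaussian profile, on some spatial scale, if and only if
\begin{equation}\label{G}
\lim_{r\to\infty}\frac{r^2\int_{|z|>r}J(z)\,dz}{\int_{|z|<r}z^2J(z)\,dz}=0 .
\end{equation}
If instead $\int_r^\infty J$ is regularly varying of index $-\alpha\in(-2,0)$, the profile is the fundamental solution on $\Sigma$ for a multiple of the kernel $|z|^{-1-\alpha}$. In both cases the convergence holds in $L^p$ for all $u_0\in L^1\cap L^p$, $1\le p\le\infty$.
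\end{theorem}

In particular \eqref{old} holds for \eqref{nonlocal} at the endpoint $q=p$, including $p=1$ and $p=\infty$. We also estimate the quantity in \eqref{old}. It is $O(t^{-1/2})$ if $J$ has a third moment and $u_0$ has a first moment.

We are not aware of an earlier improvement of \eqref{old}. In the Euclidean space, profiles and expansions for \eqref{nonlocal} were found in \cite{CCR,IR} by solving the equation with the Fourier transform, and \eqref{G} is the classical description of the domain of attraction of the normal law \cite{Feller}. For differential operators on graphs with shrinking edges, norm resolvent convergence in $L^2$ is proved in \cite{BLS,Cacc}. Weak convergence of finite variance random walks on a star to Walsh's Brownian motion is proved in \cite{PP}. Two questions are left open here: whether Theorem \ref{intro1} survives without the monotonicity of $J$, which is also assumed in \cite{IRS}, and what the exact order of the error is when $A=\infty$.

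Let us describe the method. We first show that near the vertex of $\Sigma$ bounded solutions oscillate at most like the solution on the line with datum $\sgn x$. This is a two-point comparison in the spirit of coupling methods and of \cite{AC}. Here the comparison function depends on the larger of the two distances to the vertex, and not on the distance between the two points. A solution on $\Sigma$ is then an approximate solution on $\Gamma$, and we prove that its defect has a potential of size $t^{-1/2}$. This gives the rate $t^{-1/4}$, which suffices to transfer analyticity in $L^\infty$ from $\Sigma$ to $\Gamma$. With analyticity, a second pass gives $t^{-1/2}$. The decay estimates use Nash's method and the covering of $\Gamma$ by infinite paths from \cite{IRS}.

Section \ref{s:not} fixes the notation and Section \ref{s:main} contains the precise statements. The heat equation is treated in Section \ref{s:local} and the nonlocal equation in Section \ref{s:nonlocal}. The Appendix contains a criterion for analyticity.

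\section{Notations and basic definitions}\label{s:not}

Loops and vertices of any degree are allowed. The infinite edges are $e_1,\dots,e_N$, their initial vertices are $o_1,\dots,o_N$, and $|x|$ is the coordinate on each of them. We write $f_i$ for the restriction of $f$ to $e_i$, and $|\Gamma_f|$ for the length of the core. The star $\Sigma$ is $\Gamma_\infty$ with all the $o_i$ identified to one vertex $0$. The real line is the star with $N=2$. A function on $\Sigma$ is \emph{radial} if it depends only on $|x|$, and we then identify it with an even function on $\rr$. We write $\|\cdot\|_p$ for $L^p$ norms, $\|\cdot\|_{p\to q}$ for operator norms, and $\langle f,g\rangle=\int fg$. The constants $C,c>0$ depend only on $\Gamma$ and $J$ and may change from line to line.

The Laplacian $\Delta_\Gamma$ is associated with the form $\int_\Gamma f_x^2$ on the continuous functions that are $H^1$ on every edge. The operator on the right of \eqref{nonlocal} is denoted by $L_\Gamma$. It is symmetric and bounded on every $L^p$, and also on the bounded Borel functions with the supremum norm. Its energy is
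\[
\cE_\Gamma(f)=-\langle L_\Gamma f,f\rangle=\frac12\int_\Gamma\int_\Gamma J(d(x,y))(f(x)-f(y))^2\,dx\,dy .
\]
Depending on the problem, $S_\Gamma(t)$ stands for $e^{t\Delta_\Gamma}$ or $e^{tL_\Gamma}$. Both are symmetric, preserve positivity and mass, and contract every $L^p$ norm \cite{IRS}.

To pass from one graph to the other, put $\omega_\delta=(N\delta)^{-1}\one_{\{|x|<\delta\}}$ on $\Sigma$ and $\omega=\omega_1$. We use the map $P:L^p(\Gamma)\to L^p(\Sigma)$ and its adjoint,
\[
Pf=f|_{\Gamma_\infty}+\Big(\int_{\Gamma_f}f\Big)\omega,\qquad
P^*v=\begin{cases}v&\text{on }\Gamma_\infty,\\ \langle\omega,v\rangle&\text{on }\Gamma_f.\end{cases}
\]
Both are bounded for every $p$. We set
\[
D(t)=S_\Gamma(t)-P^*S_\Sigma(t)P,\qquad W(t)=S_\Sigma(t)\omega .
\]
The operator $D(t)$ is symmetric, so $\|D(t)\|_{p\to p}\le\|D(t)\|_{1\to1}=\|D(t)\|_{\infty\to\infty}$. Since $PP^*v=v+|\Gamma_f|\langle\omega,v\rangle\omega$, we have
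\begin{equation}\label{double}
D(2t)f=S_\Gamma(t)D(t)f+D(t)P^*S_\Sigma(t)Pf+|\Gamma_f|\langle W(t),Pf\rangle P^*W(t).
\end{equation}

The kernel enters through
\[
\bar J(r)=\int_r^\infty J,\qquad h(r)=\int_\rr\min\Big\{1,\frac{z^2}{r^2}\Big\}J(z)\,dz,\qquad Q(r)=r^2h(r).
\]
The function $h$ is continuous and decreases strictly from $1$ to $0$, and $\bar J\le h$. Moreover $Q'(r)=4r\bar J(r)\ge0$ and $Q(\infty)=2A$. In particular $h(r)\le4h(2r)$. We define a length $a(t)$, for $t>2$, and a decreasing function $m(t)$, for $t\ge0$, by
\[
t\,h(a(t))=2,\qquad \int_1^{1/m(t)}\frac{dr}{r\,h(r)}=t .
\]
If $A<\infty$ then $a(t)^2\sim At$. From $h\le1$ and the monotonicity of $Q$ we get
\begin{equation}\label{m}
e^{-t}\le m(t)\le C(1+t)^{-1/2},\qquad\text{and}\quad m(t)=o(t^{-1/2})\ \text{ if }A=\infty .
\end{equation}

\section{Main results}\label{s:main}

Throughout, $u_0\in L^1(\Gamma)$ has mass $M$, and
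\[
u(t)=S_\Gamma(t)u_0,\qquad w(t)=P^*S_\Sigma(t)Pu_0,\qquad
\mu(t)=\int_\Gamma|u_0(x)|\min\Big\{1,\frac{1+|x|}{\sqrt t}\Big\}dx .
\]
Note that $\mu(t)\to0$, and that $\mu(t)=O(t^{-1/2})$ if $u_0$ has a first moment.

\subsection{The local problem}

\begin{theorem}\label{T:local}
For the heat equation, $1\le p\le\infty$ and $t\ge1$,
\begin{align}
t^{\frac12(1-\frac1p)}\|u(t)-w(t)\|_{L^p(\Gamma)}&\le Ct^{-1/2}\|u_0\|_1,\label{loc1}\\
t^{\frac12(1-\frac1p)}\|u(t)-U_M(t)\|_{L^p(\Gamma)}&\le C\mu(t).\label{loc2}
\end{align}
\end{theorem}

\subsection{The nonlocal problem}

The next theorem is our main result. By \eqref{m}, one may always replace $m(ct)$ by $t^{-1/2}$ in it.

\begin{theorem}\label{T:main}
Assume \eqref{J}. Then $\|D(t)\|_{1\to1}\le Ct^{-1/2}$, and $\|D(t)\|_{1\to1}=o(t^{-1/2})$ if $A=\infty$. If $1\le p\le\infty$ and $u_0\in L^1(\Gamma)\cap L^p(\Gamma)$, then for $t\ge1$
\begin{align}
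\|u(t)-w(t)\|_{L^p(\Gamma)}&\le C\,m(ct)^{1-\frac1p}\,t^{-1/2}\|u_0\|_1+Ce^{-ct}\|u_0\|_p,\label{main1}\\
\|u(t)-MP^*W(t)\|_{L^p(\Gamma)}&\le C\,m(ct)^{1-\frac1p}\,\vartheta(t)+Ce^{-ct}\|u_0\|_p,\label{main2}
\end{align}
where $\vartheta(t)=\int_\Gamma|u_0(x)|\min\{1,(t\,h(1+|x|))^{-1/2}\}\,dx\le C\mu(t)$.
\end{theorem}

Thus every solution behaves like a multiple of the radial solution $W$, which depends only on $J$ and $N$. To describe $W$ for heavy tails, let $0<\alpha<2$ and $J^\alpha(z)=\frac{\alpha(2-\alpha)}2|z|^{-1-\alpha}$. Let $S^\alpha(t)$ be the semigroup on radial $L^2(\Sigma)$ functions associated with the energy $\cE_\Sigma$ for the kernel $J^\alpha$, taken on its maximal domain.

\begin{theorem}\label{T:profile}
Assume \eqref{J}, and let $1\le p\le\infty$ and $u_0\in L^1(\Gamma)\cap L^p(\Gamma)$.

\smallskip\noindent
{\rm(i)} If \eqref{G} holds, then with $F=\frac2NG$
\begin{equation}\label{profile}
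a(t)^{1-\frac1p}\Big\|u(t)-\frac M{a(t)}F\Big(\frac{|\cdot|}{a(t)}\Big)\Big\|_{L^p(\Gamma)}\to0\qquad\text{as }t\to\infty.
\end{equation}

\noindent
{\rm(ii)} If $\bar J$ is regularly varying of index $-\alpha\in(-2,0)$, then $F=\lim_{\delta\to0}S^\alpha(1)\omega_\delta$ exists in $L^1(\Sigma)$, is continuous, and satisfies \eqref{profile}.

\smallskip\noindent
{\rm(iii)} If $M\ne0$ and $\|u(t)-U_M(\lambda(t)^2)\|_{L^1(\Gamma_\infty)}\to0$ for some function $\lambda(t)>0$, then \eqref{G} holds.

\smallskip\noindent
{\rm(iv)} If $A<\infty$ and $\eta(t)=\int_\rr z^2\min\{1,|z|/\sqrt t\}J(z)\,dz$, then for $t\ge1$
\[
t^{\frac12(1-\frac1p)}\|u(t)-U_M(At)\|_{L^p(\Gamma)}\le C\big(\mu(t)+|M|\,\eta(t)+e^{-ct}\|u_0\|_p\big).
\]
\end{theorem}

\begin{remark}[Optimality]\label{R:sharp}
Let $A<\infty$, with $A=1$ for the heat equation. We have $\int_{\Gamma_f}u(t)=\langle u_0,S_\Gamma(t)\one_{\Gamma_f}\rangle$. Apply \eqref{loc2} or Theorem \ref{T:profile}(iv) to the datum $\one_{\Gamma_f}$ with $p=\infty$. By dominated convergence, $\sqrt t\int_{\Gamma_f}u(t)\to M|\Gamma_f|/(N\sqrt{\pi A})$. This mass is missing from $\Gamma_\infty$. Hence every solution $v$ on $\Sigma$ with mass $M$ satisfies
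\[
\liminf_{t\to\infty}\sqrt t\,\|u(t)-v(t)\|_{L^1(\Gamma_\infty)}\ge\frac{|M|\,|\Gamma_f|}{N\sqrt{\pi A}} .
\]
So the rate cannot be improved by restricting the data or by another choice of $P$.
\end{remark}

Theorems \ref{intro1} and \ref{intro2} are contained in these three theorems and Remark \ref{R:sharp}.

\section{Large time estimates for the heat equation}\label{s:local}

We use the known bound
\begin{equation}\label{gauss}
0\le p_t(x,y),\qquad p_t(x,y)+t|\partial_tp_t(x,y)|\le Ct^{-1/2}e^{-c\,d(x,y)^2/t},\qquad t>0,
\end{equation}
for the heat kernel of $\Gamma$. The estimate of $p_t$ follows by Davies' method from the Nash inequality on $\Gamma$ \cite[Section 2.2]{Hae}, and it implies the estimate of $\partial_tp_t$ \cite{Dav}. Balls of radius $r$ have measure at most $Cr$, so \eqref{gauss} gives
\begin{equation}\label{heatdecay}
\|u(s)\|_p+s\|u_s(s)\|_p\le Cs^{-\frac12(1-\frac1p)}\|u_0\|_1 .
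\end{equation}
On $\Sigma$, with $G_t=t^{-1/2}G(\cdot/\sqrt t)$, the heat kernel between $x\in e_i$ and $y\in e_j$ is
\begin{equation}\label{starkernel}
\delta_{ij}\big(G_t(x-y)-G_t(x+y)\big)+\tfrac2NG_t(x+y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:local}]
{\bf Step I. The case $p=1$.}
Let $\|u_0\|_1=1$, and let $|g|\le1$ have compact support. Put
\[
v(\tau)=S_\Sigma(\tau)Pg,\qquad b(\tau)=v(\tau,0),\qquad q_i(\tau)=\partial_xv_i(\tau,0),
\]
so that $\sum_iq_i=0$. Let $\tilde v(\tau)$ be the extension of $v(\tau)$ by $b(\tau)$ to $\Gamma_f$. By \eqref{starkernel},
\[
|b|+\tau|b'|\le C,\qquad |q_i|+\tau|q_i'|+\|\tilde v-P^*v\|_\infty\le C\tau^{-1/2}.
\]
The core is compact and connected. By the Lax--Milgram lemma there is a continuous $H^1$ function $\varphi_i$ on $\Gamma_f$ with $\int_{\Gamma_f}\varphi_i'\psi'=\psi(o_i)-\psi(o_1)$ for all continuous $H^1$ functions $\psi$. Extend $\varphi_i$ continuously by a constant on each infinite edge. Let $X(s)=\int_{\Gamma_f}u(s)$ and $Y_i(s)=\langle\varphi_i,u(s)\rangle$. Then $Y_i'(s)=u(s,o_1)-u(s,o_i)$, and by \eqref{heatdecay}
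\[
|Y_i|+s|Y_i'|\le C,\qquad |X|+s|X'|\le Cs^{-1/2}.
\]
Integration by parts on the edges gives
\[
\frac d{d\tau}\langle\tilde v(\tau),u(t-\tau)\rangle=b'(\tau)X(t-\tau)+\sum_iq_i(\tau)Y_i'(t-\tau).
\]
With $s=\tau$ or $s=t-\tau$, each term has the form $f'(s)k(t-s)$, where $|f|+s|f'|\le C$ and $|k|+s|k'|\le Cs^{-1/2}$. Its integral over $(\varepsilon,t-\varepsilon)$ is $O(t^{-1/2})$ uniformly in $\varepsilon$. Indeed, for $s>t/2$ we estimate directly, and for $s<t/2$ we first integrate by parts. Letting $\varepsilon\to0$,
\[
\Big|\langle\tilde v(t),u_0\rangle-\int_{\Gamma_\infty}(Pg)\,u(t)\Big|\le Ct^{-1/2}.
\]
The first term is $\langle g,w(t)\rangle+O(t^{-1/2})$. The second is $\langle g,u(t)\rangle+O(t^{-1/2})$, because $\|u(t)\|_\infty\le Ct^{-1/2}$. Hence $\|D(t)\|_{1\to1}\le Ct^{-1/2}$.

{\bf Step II. Conclusion.}
Step I, \eqref{double} and \eqref{heatdecay} give \eqref{loc1}. The kernel \eqref{starkernel} differs from $\frac2NG_t(x)$ by at most $Ct^{-\frac12(1-\frac1p)}\min\{1,y/\sqrt t\}$ in $L^p(\Sigma,dx)$. Also, $P^*U_M(t)-U_M(t)$ is supported in $\Gamma_f$ and bounded by $C|M|t^{-3/2}$. Since $\mu(t)\ge t^{-1/2}\|u_0\|_1$, we obtain \eqref{loc2}.
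\end{proof}

\section{Large time estimates for the nonlocal problem}\label{s:nonlocal}

\subsection{Preliminaries}

Fix $r_0>0$ with $\beta:=J(r_0)>0$. By \eqref{J} there is a measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{layer}
J=\int\one_{[-z,z]}\,\nu(dz)\quad\text{a.e.},\qquad \int2z\,\nu(dz)=1 .
\end{equation}

Let $\cU$ be the set of finite measures $\theta\delta_0+f\,dx$ on $\rr$, with $\theta\ge0$ and with $f\ge0$ even and non-increasing on $(0,\infty)$. It is closed under convolution. This is Wintner's theorem, and by the layer decomposition it is enough to check it for two indicator functions. For $\pi\in\cU$, the function $\psi(r)=\pi([-r,r])$ is nonnegative, non-decreasing and concave on $[0,\infty)$. Hence $\psi$ is subadditive and $\psi(r)/r$ is non-increasing. For $r>0$ we have $\psi(r)=(\pi*\sgn)(r)$ and
\begin{equation}\label{Lambda}
L_\rr(\pi*\sgn)(r)=\int\Lambda_z\psi(r)\,\nu(dz),\qquad \Lambda_z\psi(r):=\int_{|r-z|}^{r+z}\psi-2z\psi(r)\le0 .
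\end{equation}
The sign comes from $\psi(r+y)+\psi(r-y)\le2\psi(r)$ for $y<r$ and from $\psi(y+r)-\psi(y-r)\le2\psi(r)$ for $y>r$.

The semigroup $S_\rr(t)$ is the convolution with $\pi_t=e^{-t}\sum_nt^nJ^{*n}/n!\in\cU$. We set
\[
\phi(t,r)=\pi_t([-r,r]),\qquad \cR(r)=1+\int_1^{\max\{1,r\}}\frac{ds}{Q(s)} .
\]
By \eqref{Lambda}, $\phi$ is non-increasing in $t$. The function $\cR$ will bound the effective resistance between points at distance $r$.

\begin{lemma}\label{L:line}
For $t,r>0$,
\begin{equation}\label{phi}
\int_\rr J(z)\phi(t,|z|)^2dz\le\frac1t,\qquad \phi(t,r)\le\min\{1,(t\,h(r))^{-1/2}\}.
\end{equation}
Moreover $r/Q(r)\le C\cR(r)$ for $r\ge1$, $\cR(2r)\le C\cR(r)$ for $r>0$, and $\int_0^\infty\cR^2J<\infty$.
\end{lemma}

\begin{proof}
We use the reverse Poincar\'e argument of \cite[Section 4.7]{BGL}. Let
$\mathcal G(f)(x)=\int J(z)(f(x+z)-f(x))^2dz$, which equals $L_\rr(f^2)-2fL_\rr f$. Differentiating $\pi_s*(\pi_{t-s}*f)^2$ in $s$ and using Jensen's inequality,
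\[
\pi_t*f^2-(\pi_t*f)^2=\int_0^t\pi_s*\mathcal G(\pi_{t-s}*f)\,ds\ge t\,\mathcal G(\pi_t*f).
\]
For $f=\sgn$ and $x=0$ this gives the first estimate. The second, a form of the Kolmogorov--Rogozin inequality, follows because $\phi(t,|z|)\ge\min\{1,|z|/r\}\phi(t,r)$.

For $r\ge1$ we have $\cR(2r)-\cR(r)\le r/Q(r)\le\cR(r)+1/Q(1)$, which gives the first two claims on $\cR$. For $1\le s\le r$ we have $Q(s)\ge\max\{Q(1),s^2h(r)\}$. Integrating, $\cR(r)\le Ch(r)^{-1/2}=CrQ(r)^{-1/2}$. Since $\bar J=Q'/(4r)$,
\[
\int_1^\infty\cR^2J=\bar J(1)+2\int_1^\infty\cR\cR'\bar J\le1+C\int_1^\infty Q'Q^{-3/2}<\infty .\qedhere
\]
\end{proof}

For $x\in\Gamma$ let $\gamma_x:[0,\infty)\to\Gamma$ be a unit speed geodesic that starts at $x$ and goes to infinity along $e_1$. Put $f^\sharp(x)=r_0^{-1}\int_0^{r_0}f(\gamma_x(s))\,ds$.

\begin{lemma}\label{L:nash}
There is $C_0\ge1$ such that, for $f\in L^1(\Gamma)\cap L^2(\Gamma)$, $r>0$ and $x\in\Gamma$,
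\begin{align}
\|f\|_2^2&\le C_0\big(r^{-1}\|f\|_1^2+h(r)^{-1}\cE_\Gamma(f)\big),\label{nash}\\
|f^\sharp(x)-f^\sharp(o_1)|^2&\le C_0\,\cR(|x|)\,\cE_\Gamma(f).\label{morrey}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{layer} and $1-\frac{\sin s}s\ge c\min\{1,s^2\}$ we get the known bound $1-\hat J(\xi)\ge c\,h(1/|\xi|)$, see also \cite{BGR}. Let $\gamma:[0,\infty)\to\Gamma$ be a unit speed path that is injective off a finite set, and let $F(s)=f(\gamma(|s|))$. For $s,s'>0$ we have $J(s+s')\le J(s-s')\le J(d(\gamma(s),\gamma(s')))$. Therefore
\begin{equation}\label{fourier}
\int_\rr h(1/|\xi|)|\hat F(\xi)|^2d\xi\le C\cE_\rr(F)\le C\cE_\Gamma(f).
\end{equation}
Splitting $\int|\hat F|^2$ at $|\xi|=1/r$ bounds $\|F\|_2^2$ by a multiple of the right side of \eqref{nash}. Finitely many such paths cover $\Gamma$, and \eqref{nash} follows.

For \eqref{morrey} take $\gamma=\gamma_x$ if $x\notin e_1$, and $\gamma=\gamma_{o_1}$ otherwise. The two numbers to be compared are the means of $F$ over $(0,r_0)$ and $(s,s+r_0)$, where $s=d(x,o_1)\le|x|+C$. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{fourier}, the square of their difference is at most $C\cE_\Gamma(f)$ times
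\[
\int_0^\infty\frac{\min\{1,s^2\xi^2\}\min\{1,\xi^{-2}\}}{h(1/\xi)}\,d\xi
\le C+\int_1^\infty\min\Big\{1,\frac{s^2}{r^2}\Big\}\frac{dr}{Q(r)} .
\]
By Lemma \ref{L:line} this is at most $C\cR(s)\le C\cR(|x|)$.
\end{proof}

Source terms on $\Gamma$ will be measured by
\[
\|\sigma\|_*=\|\sigma\|_1+\|\sigma\|_\infty+\sup_{\lambda>0}\|(\lambda-L_\Gamma)^{-1}\sigma\|_\infty .
\]

\begin{lemma}\label{L:pot}
If $\sigma\in L^\infty(\Gamma)$ vanishes for $|x|>r$ and $\int_\Gamma\sigma=0$, then
\[
\|\sigma\|_*\le C\big(\|\sigma\|_\infty+\cR(r)\|\sigma\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma\neq0$ and $\varphi=(\lambda-L_\Gamma)^{-1}\sigma\in L^1\cap L^\infty$. Since $\int\varphi=0$, the essential supremum $s_+$ of $\varphi$ is positive and its essential infimum $s_-$ is negative. For almost every $x$ with $\varphi(x)>s_+-\varepsilon$,
\[
\sigma(x)\ge\lambda(s_+-\varepsilon)-C\varepsilon+\int_\Gamma J(d(x,y))(s_+-\varphi(y))\,dy
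>\beta r_0\big(s_+-\varphi^\sharp(x)\big)\ge0,
\]
provided $\varepsilon$ is small. At such a point $|x|\le r$ and $s_+\le\varphi^\sharp(x)+C\|\sigma\|_\infty$. In the same way $s_-\ge\varphi^\sharp(x')-C\|\sigma\|_\infty$ for some $x'$ with $|x'|\le r$. Now $\cE_\Gamma(\varphi)\le\langle\sigma,\varphi\rangle\le\|\sigma\|_1\|\varphi\|_\infty$, so \eqref{morrey} yields
\[
\|\varphi\|_\infty\le s_+-s_-\le C\|\sigma\|_\infty+C\big(\cR(r)\|\sigma\|_1\|\varphi\|_\infty\big)^{1/2},
\]
with $C$ independent of $\lambda$. Young's inequality finishes the proof.
\end{proof}

\subsection{Decay estimates}

The next lemma also applies to $\Sigma$ and to $\rr$.

\begin{lemma}\label{L:decay}
For $1\le p\le\infty$ and $t\ge0$,
\[
\|S_\Gamma(t)f\|_p\le C\,m(ct)^{1-\frac1p}\|f\|_1+e^{-ct}\|f\|_p .
\]
In particular $\|S_\Gamma(t)f\|_\infty\le C\,m(ct)(\|f\|_1+\|f\|_\infty)$.
\end{lemma}

\begin{proof}
Write $S=S_\Gamma$. Let $f\ne0$ with $\|f\|_1,\|f\|_2\le1$, and put $y(t)=\|S(t)f\|_2^2$ and $r(t)=2C_0/y(t)\ge1$. Since $y'=-2\cE_\Gamma(S(t)f)$, inequality \eqref{nash} with $r=r(t)$ gives $r'\ge rh(r)/C_0$. Hence $y(t)\le2C_0\,m(t/C_0)$.

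Let $Kf(x)=\beta\int_{d(x,y)<r_0}f(y)\,dy$. This operator is symmetric and bounded from $L^p$ to $L^q$ for $p\le q$. By the previous estimate,
\[
\|KS(t)K\|_{1\to\infty}\le\|S(t/2)K\|_{1\to2}^2\le C\,m(ct).
\]
The operator $L_\Gamma-K$ is the nonlocal operator with kernel $J-\beta\one_{(-r_0,r_0)}\ge0$, minus the multiplication by $K1\ge\beta r_0$. So $T(t)=e^{t(L_\Gamma-K)}$ satisfies $\|T(t)\|_{p\to p}\le e^{-\beta r_0t}$. Two applications of Duhamel's formula give
\[
S=T+T\star(KT)+T\star(KSK)\star T,
\]
where $\star$ is the convolution in time. Using \eqref{m},
\[
\|S(t)-T(t)\|_{1\to\infty}\le Cte^{-\beta r_0t}+C\int_0^tse^{-\beta r_0s}m(c(t-s))\,ds\le C\,m(ct).
\]
We conclude by interpolation with $\|S(t)-T(t)\|_{1\to1}\le2$.
\end{proof}

\subsection{Estimates on the star graph}

In this subsection $g$ is a Borel function on $\Sigma$ with $|g|\le1$, and $v(t)=S_\Sigma(t)g$ is defined at every point. For radial $f$ and $x\ge0$,
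\begin{equation}\label{radial}
\begin{aligned}
L_\Sigma f(x)&=\int_0^\infty\big[J(x-y)+(N-1)J(x+y)\big](f(y)-f(x))\,dy\\
&=L_\rr f(x)+(N-2)\int_x^\infty J(z)\big(f(z-x)-f(x)\big)\,dz .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:osc}
We have $|v(t,x)-v(t,0)|\le4\phi(t/2,|x|)$ for all $x\in\Sigma$. Consequently,
\begin{equation}\label{mix}
\|S_\Sigma(t)f\|_1\le4\int_\Sigma|f(x)|\,\phi(t/2,|x|)\,dx\qquad\text{if }\int_\Sigma f=0 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step I. Differences between edges.}
If $N\ge2$, the difference $y=v_i-v_j$ solves
\[
y_t(x)=\int_0^\infty\big[J(x-x')-J(x+x')\big]y(x')\,dx'-y(x)-(N-2)\bar J(x)y(x),\qquad x>0.
\]
The kernel in brackets is nonnegative and the last term is an absorption. Without that term we have the equation for odd solutions on $\rr$, whose solution with datum $1$ is $\phi$. Hence $|v_i-v_j|(t,x)\le2\phi(t,x)\le2\phi(t/2,x)$. The mean $\bar v=N^{-1}\sum_iv_i$ is a radial solution with $\bar v(t,0)=v(t,0)$. So it remains to prove, for every $N\ge1$, that
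\begin{equation}\label{goal}
|\bar v(t,r)-\bar v(t,s)|\le2\phi(t/2,r),\qquad0\le s<r .
\end{equation}

{\bf Step II. Reduction to one jump.}
Say that $\pi\in\cU$ \emph{controls} a bounded radial function $f$ if $|f(r)-f(s)|\le\psi(r):=\pi([-r,r])$ whenever $0\le s<r$. We claim that in this case $\big((N-\frac12)\delta_0+\frac12J\big)*\pi\in\cU$ controls $(N+L_\Sigma)f$. Granting this, we start with $2\delta_0$, which controls $\bar v(0)$. We iterate the claim and sum the series $e^{tL_\Sigma}=e^{-Nt}\sum_nt^n(N+L_\Sigma)^n/n!$. The result is that $2\pi_{t/2}$ controls $\bar v(t)$, which is \eqref{goal}.

By \eqref{layer} and \eqref{radial}, $(N+L_\Sigma)f(r)=\int\big(\int f\,d\kappa_r^z\big)\nu(dz)$, where
\[
\kappa^z_r=\big(\one_{[(r-z)_+,\,r+z]}+(N-1)\one_{[0,(z-r)_+]}\big)dy+n_r\delta_r
\]
and $n_r\ge0$ is chosen so that the total mass is $2Nz$. Fix $z$ and drop it from the notation. In view of \eqref{Lambda}, the claim follows from
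\begin{equation}\label{onejump}
\Big|\int f\,d\kappa_r-\int f\,d\kappa_s\Big|\le2Nz\,\psi(r)+\tfrac12\Lambda_z\psi(r),\qquad0\le s<r .
\end{equation}

{\bf Step III. The case $z\le r$.}
Here $\kappa_r=\one_{[r-z,r+z]}dy+(2N-2)z\,\delta_r$. We have $\kappa_s\le\kappa_r$ on $(r,\infty)$ and $\kappa_r\le\kappa_s$ on $[0,s)$. Moreover
\[
\kappa_s((s,\infty))\le Nz\le(2N-1)z=\kappa_r([r,\infty)).
\]
As the total masses agree, $\kappa_s((y,\infty))\le\kappa_r((y,\infty))$ for all $y$. So in the monotone coupling of the two measures, the point distributed according to $\kappa_r$ is the larger one. Hence the left side of \eqref{onejump} is at most $\int\psi\,d\kappa_r=2Nz\psi(r)+\Lambda_z\psi(r)$. This gives \eqref{onejump}, since $\Lambda_z\psi\le0$.

{\bf Step IV. The case $z>r$.}
Now
\[
\kappa_r-\kappa_s=\big(\one_{[z+s,z+r]}-(N-1)\one_{[z-r,z-s]}\big)dy+n_r\delta_r-n_s\delta_s,
\]
with $n_r=Nz+(N-2)r$ and $n_s=Nz+(N-2)s$. Pair the first interval with a part of $n_s\delta_s$, and the second with a part of $n_r\delta_r$. What is left of the two atoms has the same mass $n_r-(N-1)(r-s)=n_s-(r-s)\ge0$, and we pair these remainders with each other. The left side of \eqref{onejump} is then at most
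\begin{align*}
\int_{z+s}^{z+r}\psi+n_r\psi(r)+(N-1)(r-s)\big(\psi(z)-\psi(r)\big)
&\le\int_z^{z+r}\psi+\big(n_r+(N-1)(z-r)\big)\psi(r)\\
&=\int_z^{z+r}\psi+(2Nz-z-r)\psi(r),
\end{align*}
where we used $r\psi(z)\le z\psi(r)$. By subadditivity, $\int_z^{z+r}\psi\le\int_{z-r}^z\psi+r\psi(r)$. Therefore $\int_z^{z+r}\psi\le\frac12\int_{z-r}^{z+r}\psi+\frac12r\psi(r)$, and \eqref{onejump} follows.

Finally, \eqref{mix} follows from $\langle S_\Sigma(t)f,g\rangle=\langle f,v(t)-v(t,0)\rangle$.
\end{proof}

We also need to control how far mass travels. Let $f$ be even and $C^2$, with $f$ and $f''$ bounded. Since $f'(0)=0$,
\begin{equation}\label{cross}
|f(z-x)-f(x)|\le\min\{2\|f\|_\infty,\ z^2\|f''\|_\infty\},\qquad0\le x\le z .
\end{equation}
Fix a smooth even $\zeta$ with $\one_{\{|x|\ge2\}}\le\zeta\le\one_{\{|x|>1\}}$, and let $\zeta_r=\zeta(|\cdot|/r)$. By \eqref{radial}, \eqref{cross} and Taylor's formula, $|L_\Sigma\zeta_r|\le Ch(r)$. Hence
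\begin{equation}\label{tail}
S_\Sigma(t)\one_{\{|y|\ge2r\}}(x)\le S_\Sigma(t)\zeta_r(x)\le C\,t\,h(r)\qquad\text{for }|x|\le r .
\end{equation}

\begin{lemma}\label{L:holder}
If $d(x,y)\le\delta$, then $|v(t,x)-v(t,y)|\le C(t\,h(\delta))^{-1/6}$. Moreover,
\begin{equation}\label{anstar}
\|L_\Sigma S_\Sigma(t)\|_{\infty\to\infty}\le C(1+t)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We first compare with the line. Let $|f|\le1$ on $\Sigma$, and extend $f_i$ by zero to $\rr$. Then
\begin{equation}\label{far}
|S_\Sigma(\tau)f(x)-S_\rr(\tau)f_i(|x|)|\le C\tau h(r)\qquad\text{for }x\in e_i,\ |x|\ge r .
\end{equation}
To see this, let $L^0f(x)=\int_0^\infty J(x-y)f(y)\,dy-(1+N\bar J(x))f(x)$ on $(0,\infty)$. The transition probabilities of both $S_\Sigma(\tau)$ and $S_\rr(\tau)$ dominate the nonnegative kernel of $e^{\tau L^0}$. So the left side of \eqref{far} is at most $2(1-e^{\tau L^0}1)\le2(1-e^{\tau L^0}\zeta_{r/2})$, evaluated at $|x|$. Since $\zeta_{r/2}(x)=1$ and $|L^0\zeta_{r/2}|\le Ch(r)$, we get \eqref{far}.

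For the first claim we may assume $\lambda:=(th(\delta))^{1/3}>1$. Choose $r\ge\delta$ with $th(r)=\lambda$, and put $\tau=t/\lambda^2$. If $\min\{|x|,|y|\}\le r$, Lemma \ref{L:osc} and \eqref{phi} give the bound $8\phi(t/2,2r)\le C\lambda^{-1/2}$. Otherwise $x$ and $y$ lie on the same edge. We then apply \eqref{far} to $f=v(t-\tau)$, and Lemma \ref{L:osc} on the line with the vertex placed at $|x|$. This gives the bound $C\tau h(r)+C(\tau h(\delta))^{-1/2}\le C\lambda^{-1/2}$.

Next, $S_\Sigma(s)\one_{\{d(x,\cdot)>3\delta\}}(x)\le Csh(\delta)$ for every $x$. For $|x|\le\delta$ this follows from \eqref{tail}. For $|x|>\delta$ it follows from \eqref{far} with $f=\one_{\{d(x,\cdot)\le\delta\}}$ and from \eqref{tail} on the line. Together with the first claim,
\[
|v(t+s,x)-v(t,x)|\le C(th(\delta))^{-1/6}+Csh(\delta).
\]
For $t>\varepsilon^{-1/2}$ choose $\delta$ with $th(\delta)=\varepsilon^{-1/2}$. If $\varepsilon$ is small, the right side is at most $1/2$ for $s\le\varepsilon t$. Lemma \ref{L:kato} now gives \eqref{anstar}.
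\end{proof}

\subsection{Collapse of the core}

For a bounded function $v$ on $\Sigma$ we define its defect $Bv$, a function on $\Gamma$. We also define a non-increasing function $\rho$:
\[
Bv=L_\Gamma P^*v-\one_{\Gamma_\infty}L_\Sigma v,\qquad \rho(t)=\int_0^\infty J(z)\cR(z)\phi(t,1+z)\,dz .
\]

\begin{lemma}\label{L:defect}
We have $\|BS_\Sigma(t)f\|_*\le C\rho(t/2)\|f\|_\infty$. Moreover $\rho(t)\le C(1+t)^{-1/2}$, and $\rho(t)=o(t^{-1/2})$ if $A=\infty$.
\end{lemma}

\begin{proof}
Let $|f|\le1$, $v=S_\Sigma(t)f$ and $\tilde v=P^*v$. Then $Bv(x)=\int_\Gamma k(x,y)(\tilde v(y)-\tilde v(x))\,dy$ with the symmetric kernel
\[
k(x,y)=\begin{cases}
J(|x|+|y|+d(o_i,o_j))-J(|x|+|y|),&x\in e_i,\ y\in e_j,\ i\ne j,\\
J(d(x,y)),&\text{exactly one of $x,y$ lies in }\Gamma_f,\\
0,&\text{otherwise.}
\end{cases}
\]
Let $k_0$ be the part of $k$ where $|x|+|y|<1$. For $n\ge1$ let $k_n$ be the part where $r\le|x|+|y|<2r$, with $r=2^{n-1}$. This splits $Bv=\sum_n\sigma_n$. Each $\sigma_n$ vanishes for $|x|>2^n$, and it has integral zero because $k_n$ is symmetric.

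For $\ell\ge0$ we have $\int_r^{2r}(J(z)-J(z+\ell))\,dz\le\int_r^{r+\ell}J\le\ell J(r)$. In the second line of the definition of $k$ we have $J(d(x,y))\le J(|x|+|y|)$. It follows that, for $n\ge1$,
\[
\sup_x\int|k_n(x,y)|\,dy+\iint|k_n|\le CrJ(r)\le C\int_{I_n}J,\qquad I_n=(2^{n-2},2^{n-1}).
\]
The inequality between the outer terms also holds for $n=0$, with $I_0=(0,1/2)$. By Lemma \ref{L:osc}, the oscillation of $\tilde v$ on $\{|x|\le2^n\}$ is at most $8\phi(t/2,2^n)$. Lemma \ref{L:pot} then gives
\[
\|Bv\|_*\le C\sum_{n\ge0}\cR(2^n)\,\phi(t/2,2^n)\int_{I_n}J\le C\rho(t/2).
\]
In the last step we used that $2^n\le4(1+z)$ on $I_n$, that $\cR$ is doubling and that $\phi$ is concave.

Since $\phi(t,1+z)\le\min\{1,\phi(t,1)+\phi(t,z)\}$, the Cauchy--Schwarz inequality and Lemma \ref{L:line} give $\rho(t)\le C(1+t)^{-1/2}$. For $R\ge1$ we have $\phi(t,R)\le S_\rr(t)\one_{[-2R,2R]}$ on $[-R,R]$, so $\phi(t,R)\le CR\,m(ct)$ by Lemma \ref{L:decay}. Therefore
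\[
\rho(t)\le CR\,m(ct)+Ct^{-1/2}\Big(\int_R^\infty\cR^2J\Big)^{1/2}.
\]
If $A=\infty$, then \eqref{m} and the freedom in $R$ give $\rho(t)=o(t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We write $S=S_\Gamma$ and $L=L_\Gamma$. All the estimates are trivial for bounded $t$, so let $t\ge4$.

{\bf Step I. Duhamel's formula.}
Let $\|g\|_{L^\infty(\Gamma)}\le1$ and put
\[
v(\tau)=S_\Sigma(\tau)Pg,\qquad b(\tau)=\langle\omega,v(\tau)\rangle,\qquad\sigma(\tau)=Bv(\tau).
\]
Then $(\partial_\tau-L)P^*v=b'\one_{\Gamma_f}-\sigma$, and so
\[
D(t)g=S(t)(g-P^*Pg)+\int_0^tS(t-\tau)\sigma(\tau)\,d\tau-\int_0^tb'(\tau)S(t-\tau)\one_{\Gamma_f}\,d\tau=:E_1+E_2-E_3 .
\]
The function $g-P^*Pg$ is bounded and vanishes for $|x|>1$, so $\|E_1\|_\infty\le Cm(ct)$. Since $\sigma'(\tau)=BS_\Sigma(\tau/2)L_\Sigma v(\tau/2)$, Lemma \ref{L:defect} and \eqref{anstar} give
\begin{equation}\label{sources}
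\|\sigma(\tau)\|_*+(1+\tau)\|\sigma'(\tau)\|_*\le C\rho(\tau/4),\qquad|b(\tau)|+(1+\tau)|b'(\tau)|\le C .
\end{equation}

If $\|f\|_*<\infty$, then $f$ is the uniform limit of $-L(\lambda-L)^{-1}f$ as $\lambda\to0$. Together with Lemma \ref{L:decay}, this yields
\begin{equation}\label{three}
\Big\|\int_0^sS(s')f\,ds'\Big\|_\infty\le2\|f\|_*,\qquad
\|S(s)f\|_\infty\le\min\big\{Cm(cs),\ \|LS(s)\|_{\infty\to\infty}\big\}\|f\|_* .
\end{equation}
Integrating by parts and using the first of these bounds, we get for $0<T<t$
\begin{equation}\label{late}
\Big\|\int_T^tS(t-\tau)\sigma(\tau)\,d\tau\Big\|_\infty\le2\|\sigma(T)\|_*+2\int_T^t\|\sigma'(\tau)\|_*\,d\tau .
\end{equation}

{\bf Step II. A first rate, and analyticity on $\Gamma$.}
Take $T=\sqrt t$. By \eqref{sources}, the right side of \eqref{late} is at most $CT^{-1/2}$. By \eqref{three}, the part of $E_2$ over $(0,T)$ is at most $Ct^{-1/2}T^{1/2}$. Also,
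\[
\|E_3\|_\infty\le C\int_0^t(1+\tau)^{-1}(t-\tau)^{-1/2}d\tau\le Ct^{-1/2}\log t .
\]
Hence $\|D(t)\|_{\infty\to\infty}\le Ct^{-1/4}$. With \eqref{anstar} this gives
\[
\|S(t+s)-S(t)\|_{\infty\to\infty}\le Ct^{-1/4}+Cs/t .
\]
By Lemma \ref{L:kato} we conclude that $\|LS(t)\|_{\infty\to\infty}\le C(1+t)^{-1}$.

{\bf Step III. The optimal rate.}
Now take $T=t/2$ in \eqref{late}, and use the analyticity in \eqref{three} for $\tau<t/2$. We find
\[
\|E_2\|_\infty\le C\rho(t/8)+\frac Ct\int_0^{t/2}\rho(\tau/4)\,d\tau .
\]
The part of $E_3$ over $(t/2,t)$ is at most $Ct^{-1}\int_0^tm(cs)\,ds$. In the part over $(0,t/2)$ we integrate by parts. Since $\|LS(s)\one_{\Gamma_f}\|_\infty\le Cs^{-1}m(cs)$, that part is at most $Cm(ct)$. As $m$ and $\rho$ are non-increasing, we arrive at
\begin{equation}\label{rate}
\|D(t)\|_{\infty\to\infty}\le\frac Ct\int_0^t\big(m(s)+\rho(s)\big)\,ds .
\end{equation}
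By \eqref{m} and Lemma \ref{L:defect}, this is $O(t^{-1/2})$ for every kernel and $o(t^{-1/2})$ if $A=\infty$.

{\bf Step IV. The $L^p$ estimates.}
The bound \eqref{rate} also holds for $\|D(t)\|_{p\to p}$. Apply it, together with Lemma \ref{L:decay}, to the first two terms of \eqref{double}. The third term is at most $Cm(ct)^{2-1/p}\|f\|_1$ in $L^p$. This proves \eqref{main1}.

Next, $w(t)-MP^*W(t)=P^*S_\Sigma(t)f$, where $f=Pu_0-M\omega$ has integral zero. By \eqref{mix} and \eqref{phi}, $\|S_\Sigma(t/2)f\|_1\le C\vartheta(t)$. Lemma \ref{L:decay} then gives
\[
\|S_\Sigma(t)f\|_p\le Cm(ct)^{1-\frac1p}\vartheta(t)+Ce^{-ct}(\|u_0\|_p+|M|).
\]
We have $\vartheta(t)\ge t^{-1/2}\|u_0\|_1$ and $m(t)\ge e^{-t}$. So, after decreasing $c$, the term with $|M|$ is absorbed in the first one, and \eqref{main2} follows from \eqref{main1}. Finally, $\vartheta\le C\mu$ because $h(r)\ge h(1)r^{-2}$ for $r\ge1$.
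\end{proof}

\subsection{Asymptotic profiles}

By \eqref{main2} it only remains to study $W$. From \eqref{tail} and the symmetry of $S_\Sigma(t)$,
\begin{equation}\label{Theta}
\Theta(t,r):=\int_{|x|\ge r}W(t,x)\,dx\le C\,t\,h(r),\qquad r\ge2 .
\end{equation}
We use the standard facts on regular variation in \cite[Chapter 1]{BGT}, in particular Karamata's theorem and the monotone density theorem.

\begin{proof}[Proof of Theorem \ref{T:profile}]
{\bf Step I. Compactness.}
Condition \eqref{G} says that $rQ'/Q=4\bar J/h\to0$. So in case (i) the function $h$ is regularly varying of index $-\alpha$ with $\alpha=2$. In case (ii), $h\sim\frac4{2-\alpha}\bar J$ is regularly varying of index $-\alpha$. In both cases $a=a(t)$ is regularly varying of index $1/\alpha$. Since $\int_1^R\frac{dr}{rh(r)}\sim\frac1{\alpha h(R)}$, the function $m(ct)$ is comparable to $1/a(t)$ for large $t$.

Consider the radial probability densities $f_t(x)=aW(t,ax)$. By Lemma \ref{L:decay}, Lemma \ref{L:holder} applied to the datum $W(t/2)$, and \eqref{Theta},
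\[
f_t\le C,\qquad\limsup_{t\to\infty}\sup_{d(x,y)\le\delta}|f_t(x)-f_t(y)|\le C\delta^{\alpha/6},\qquad
\limsup_{t\to\infty}\int_{|x|\ge R}f_t\le CR^{-\alpha}.
\]
The last two bounds also make $f_t$ uniformly small for large $|x|$ and $t$. By the Arzel\`a--Ascoli argument, every sequence $t_n\to\infty$ has a subsequence along which $f_t$ converges in $L^1\cap L^\infty$ to a continuous radial function $F$. Once $F$ is identified, the whole family converges, and \eqref{profile} follows from \eqref{main2} and $\vartheta(t)\to0$.

{\bf Step II. The Gaussian limit.}
Assume \eqref{G} and let $\Omega(t)=t\int_\rr\min\{1,|z/a|^3\}J(z)\,dz$. For $0<\varepsilon<1$ we have $\Omega(t)\le2\varepsilon+2t\bar J(\varepsilon a)$. The last term tends to zero, because $\bar J=o(h)$ and $th(\varepsilon a)\le2\varepsilon^{-2}$. So $\Omega(t)\to0$. Fix $\xi\in\rr$. By Taylor's formula, $t(1-\hat J(\xi/a))=\xi^2+O(\Omega(t))$.

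Let $\chi(s)=\int_\Sigma W(s,x)\cos(\xi|x|/a)\,dx$ for $0\le s\le t$. By \eqref{radial}, \eqref{cross} and $\|W(s)\|_\infty\le Cm(cs)$,
\[
\big|\chi'(s)+(1-\hat J(\xi/a))\chi(s)\big|\le C_\xi\int_0^\infty J(z)\min\{1,z^2/a^2\}\min\{1,z\,m(cs)\}\,dz .
\]
Karamata's theorem gives $\int_0^tm(cs)\,ds\le Ct/a$. Hence the integral of the right side over $(0,t)$ is $O(\Omega(t))$. As $\chi(0)\to1$, we get $\chi(t)\to e^{-\xi^2}$. Thus $F=\frac2NG$, which proves (i).

{\bf Step III. Regularly varying tails.}
Let $J_t(z)=ta\,J(az)$, and let $S^{(t)}$ be the semigroup on $\Sigma$ with this kernel. By scaling, $f_t=S^{(t)}(1)\omega_{1/a}$. By \eqref{mix} and \eqref{phi},
\begin{equation}\label{spread}
\limsup_{t\to\infty}\|f_t-S^{(t)}(1)\omega_\delta\|_1=\limsup_{t\to\infty}\|S_\Sigma(t)(\omega-\omega_{\delta a})\|_1\le C\delta^{\alpha/2}.
\end{equation}
We have $J(r)\sim\alpha\bar J(r)/r$ and $t\bar J(a)\to(2-\alpha)/2$, so $J_t\to J^\alpha$ locally uniformly on $\rr\setminus\{0\}$. The functions $\min\{1,z^2\}J_t$ and $\min\{1,z^2\}J^\alpha$ both have integral $2$. By Scheff\'e's lemma, the former converges to the latter in $L^1(\rr)$.

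It follows that the energies with kernel $J_t$ converge to the energy with kernel $J^\alpha$ on even $C_c^\infty$ functions. These functions are a core for the limit energy. Indeed, $J^\alpha(x+y)\le J^\alpha(x-y)$ for $x,y>0$, so this energy is comparable to the squared $H^{\alpha/2}(\rr)$ seminorm on even functions. The lower limit inequality along weakly convergent sequences in $L^2$ also holds. To see it, restrict the double integral to a compact set off the diagonal, use weak lower semicontinuity there, and let the set increase. So the energies converge in the sense of Mosco, and this implies strong convergence of the semigroups in $L^2$ \cite{Mosco}. By \eqref{spread} and Fatou's lemma, every limit $F$ satisfies $\|F-S^\alpha(1)\omega_\delta\|_1\le C\delta^{\alpha/2}$. This proves (ii).

{\bf Step IV. Necessity of \eqref{G}.}
Put $\bar G(y)=2\int_y^\infty G$. Under the hypothesis of (iii), estimate \eqref{main2} gives
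\begin{equation}\label{Gtail}
\sup_{r>0}|\Theta(t,r)-\bar G(r/\lambda(t))|\to0\qquad\text{as }t\to\infty .
\end{equation}
Suppose that \eqref{G} fails. Then $\bar J(r_n)\ge\theta h(r_n)$ for some $\theta>0$ and some $r_n\to\infty$. Let $t_n=\varepsilon/h(r_n)$ with $\varepsilon$ small, and let $n$ be large. By \eqref{Theta}, $\Theta(t_n,R\sqrt\varepsilon\,r_n)\le CR^{-2}$ if $R\sqrt\varepsilon\le1$. Fixing $R$ large and using \eqref{Gtail}, we get $\lambda(t_n)\le C\sqrt\varepsilon\,r_n$.

On the other hand, $L_\Sigma\zeta_{r_n/2}\ge\bar J(r_n)$ for $|x|\le r_n/2$, and $L_\Sigma\zeta_{r_n/2}\ge-Ch(r_n)$ everywhere. For $s\le t_n$ we have $\Theta(s,r_n/2)\le C\varepsilon$, and so
\[
\frac d{ds}\langle W(s),\zeta_{r_n/2}\rangle\ge(\theta-C\varepsilon)h(r_n)\ge\frac\theta2h(r_n).
\]
Hence $\Theta(t_n,r_n/2)\ge\theta\varepsilon/2$. Now \eqref{Gtail} gives $\theta\varepsilon/2\le\bar G(c/\sqrt\varepsilon)$, which is false for small $\varepsilon$. This proves (iii).

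{\bf Step V. The rate when $A<\infty$.}
Let $V(s)=\frac2NG_{A(1+s)}$, a radial probability density on $\Sigma$. By \eqref{radial}, $L_\Sigma V-V_s=\int_0^\infty J(z)(\Phi_z+(N-2)H_z)\,dz$, where
\[
\Phi_z(x)=V(x+z)+V(x-z)-2V(x)-z^2V_{xx}(x),\qquad H_z(x)=\one_{\{x<z\}}\big(V(z-x)-V(x)\big)
\]
for $x>0$. Both functions have integral zero over $(0,\infty)$. Put $Z=1+z$. Then
\[
\int_0^\infty(1+x)\big(|\Phi_z|+|H_z|\big)\,dx\le C\frac{Z^2}{\sqrt{1+s}}\min\Big\{1,\frac{Z^2}{1+s}\Big\}.
\]
For $Z^2\le1+s$ this follows from Taylor's formula of order four and \eqref{cross}. For $Z^2>1+s$ we estimate each term separately. By \eqref{mix} and \eqref{phi}, $\|S_\Sigma(\tau)f\|_1\le C\tau^{-1/2}\int(1+|x|)|f|$ when $\int f=0$. So Duhamel's formula gives
\begin{align*}
\|W(t)-V(t)\|_1&\le\frac C{\sqrt t}+C\int_0^\infty J(z)Z^2\int_0^t\frac{\min\{1,Z^2/s\}}{\sqrt{s(t-s)}}\,ds\,dz\\
&\le\frac C{\sqrt t}+C\int_0^\infty J(z)Z^2\min\Big\{1,\frac Z{\sqrt t}\Big\}dz\le C\eta(t),
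\end{align*}
where we used that $\eta(t)\ge ct^{-1/2}$.

For the uniform norm we apply Duhamel's formula on $(t/2,t)$. On this interval
\[
\|\Phi_z\|_\infty\le Cz^2t^{-3/2}\min\{1,z^2/t\},\qquad\|H_z\|_\infty\le Cz^2t^{-3/2}.
\]
Since $H_z$ vanishes for $x>z$, Lemma \ref{L:decay} gives $\|S_\Sigma(\tau)H_z\|_\infty\le Cz^2t^{-3/2}\min\{1,Z/\sqrt\tau\}$. Integrating in time and in $z$, and using Lemma \ref{L:decay} once more,
\[
\|W(t)-V(t)\|_\infty\le Ct^{-1/2}\|W(t/2)-V(t/2)\|_1+Ce^{-ct}+Ct^{-1/2}\eta(t)\le Ct^{-1/2}\eta(t).
\]
Interpolation gives $t^{\frac12(1-\frac1p)}\|W(t)-V(t)\|_p\le C\eta(t)$. A direct computation shows that $t^{\frac12(1-\frac1p)}\|MP^*V(t)-U_M(At)\|_p\le C|M|/t$. With \eqref{main2}, this proves (iv).
\end{proof}

\section{Appendix}

The following lemma is a variant of the analyticity criteria of Kato \cite{Kato} and Neuberger \cite{Neu}. The proof is the doubling argument behind Marchaud's inequality.

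\begin{lemma}\label{L:kato}
Let $S(t)=e^{tL}$ be a contraction semigroup on a Banach space, with $L$ bounded. Suppose that, for some $\varepsilon,t_0>0$, we have $\|S(t+s)-S(t)\|\le\frac12$ whenever $t\ge t_0$ and $0\le s\le\varepsilon t$. Then $\sup_{t\ge0}(1+t)\|LS(t)\|<\infty$.
\end{lemma}

\begin{proof}
Since $\|S(t+s)-S(t)\|\le s\|L\|$, after decreasing $\varepsilon$ the hypothesis holds for all $t>0$. Let
\[
\delta_n=\sup\big\{\|S(t)(I-S(s))\|:\ t>0,\ 0\le s\le2^{-n}\varepsilon t\big\},
\]
so that $\delta_0\le\frac12$. The identity
\[
2S(t)(I-S(s))=S(t)(I-S(2s))+\big(S(t/2)(I-S(s))\big)^2
\]
gives $2\delta_{n+1}\le\delta_n(1+\delta_n)$. Hence $\delta_n\le\frac12(3/4)^n$, and then $2^n\delta_n\le\prod_k(1+\delta_k)\le e^2$. Taking $s=2^{-n}\varepsilon t$ and letting $n\to\infty$, we obtain $\varepsilon t\|LS(t)\|\le e^2$. For $t\le1$ we use $\|LS(t)\|\le\|L\|$.
\end{proof}

\end{document}
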